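\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{times}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\MMS}{\text{MMS}}
\newcommand{\qed}{\unskip\hspace*{1em}\hspace{\fill}$\Box$}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
  \item[\hskip \labelsep {\it #1:}]}{\qed\end{trivlist}}

\title{Maximin Awareness and Golden-Ratio Envy Bounds\\ for Subadditive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of indivisible goods among agents with subadditive valuations.
Chan, Chen, Li and Wu introduced maximin awareness up to one good (MMA1) and up to any good (MMAX), and asked how widely such allocations exist.
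We answer this question negatively for submodular valuations and every number $n\geq 4$ of agents, even if any fixed number of goods may be removed.
For subadditive valuations, we rule out every approximation factor above $\frac12$.
We then give a polynomial-time algorithm that allocates all the goods among any number of subadditive agents and satisfies the $0.618$-EFX inequality for every removed good, except possibly one fixed good per bundle.
The allocation is therefore $0.618$-EF2X.
When the agents have distinct favorite goods, the same method shows that a $0.618$-EFX allocation exists.
\end{abstract}

\section{Introduction}

When indivisible goods are divided, some envy is usually unavoidable, and one asks how small it can be made.
The answer depends on what the agents can see.
An agent who sees all the bundles can check \emph{envy-freeness up to any good} (EFX) \cite{CKMPSW}: she should not prefer another bundle once any one good is taken out of it.
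For an agent who sees only her own bundle, Chan, Chen, Li and Wu \cite{CCLW} proposed \emph{maximin awareness}: however the other goods are distributed, some other agent should receive no more than she does.
Its relaxations MMA1 and MMAX first remove some good, or any good, from those that she did not receive.

Chan et al.\ prove that MMA1 allocations exist for three additive agents and for any number of identical submodular agents.
They also state that MMAX allocations exist for three agents with strictly increasing subadditive valuations, and they leave existence in broader settings open.
Finally, they compute a $\frac12$-EFX allocation for subadditive valuations in polynomial time.
This paper continues both lines of work.

\emph{Beyond additive valuations, can unaware agents always be given a maximin guarantee, and how little envy can be guaranteed efficiently?}

\paragraph{Our Contributions.}
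First, we settle the existence question for submodular and subadditive valuations.
For every $n\geq4$, there is an instance with strictly increasing submodular valuations that has no MMA1 allocation, and hence no MMAX allocation (Theorem~\ref{thm:mma}).
Thus existence fails at the first number of agents not covered by \cite{CCLW}.
Removing any fixed number of goods does not help.
With subadditive valuations, no factor above $\frac12$ can be guaranteed.

Second, let $\varphi=(1+\sqrt5)/2$.
For any number of subadditive agents, we compute in polynomial time an allocation in which each bundle has one designated good, and the EFX inequality holds with factor $1/\varphi\approx0.618$ whenever any other good is removed (Theorem~\ref{thm:alg}).
In particular, the allocation is $1/\varphi$-envy-free up to any two goods (EF2X).
The best published factor that we know for EF2X under subadditive valuations is the $\frac12$ inherited from \cite{PR,CCLW}.
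If the agents can be given distinct favorite goods, then a $1/\varphi$-EFX allocation exists, with no exceptional good (Theorem~\ref{thm:fav}).

These results fall short of two stronger goals.
We do not improve the factor for EFX itself on all subadditive instances, and we do not decide whether MMA1 allocations exist for additive valuations.

\paragraph{Our Approaches.}
In the negative result, the goods form an $n$-dimensional grid.
Agent $i$ is satisfied by a large bundle, or by a slightly smaller one that is concentrated in coordinate $i$.
Whatever unsatisfying bundle she holds, she can cut the other goods into $n-1$ concentrated bundles.
However, there is no room for $n-1$ disjoint bundles that are concentrated in different coordinates.

The algorithm starts from a maximum-product matching, as in \cite{FHLSY}; the property that we need from it goes back to \cite{AMN}.
An agent of low value keeps her matched good until one transfer makes all unmatched goods small for her.
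Prakash \cite{Prakash} uses a similar threshold for additive valuations.
Our transfers combine envy-cycle elimination \cite{LMMS} with the cycles of minimal envied sets of \cite{CKMS}.
Such a cycle needs a separate unallocated good for every unenvied agent on it, which is why \cite{CKMS} may leave goods unallocated.
Our new step is to store spare goods with the agents of low value.
Either this places all the remaining goods, or the stored goods are enough to close a cycle.

\paragraph{Other Related Works.}
Plaut and Roughgarden \cite{PR} first proved that $\frac12$-EFX allocations exist for subadditive valuations.
Akrami et al.\ \cite{AMM} showed that EFX allocations need not exist for submodular valuations, and that no factor above $2^{-1/6}$ is possible for subadditive ones.
For additive valuations, the factor $1/\varphi$ of \cite{AMN,FHLSY} was recently raised to $0.6477$, and then to $1/\sqrt2$, by Prakash \cite{Prakash}.
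The proofs of the additive $1/\varphi$ bound use that two goods are together worth at least twice the lesser one, which fails for subadditive valuations.
EF2X was introduced in \cite{ARS}, and $\frac34$-EF2X allocations exist for additive valuations \cite{FKW}.

Among other notions for unaware agents, epistemic EFX can be achieved for all monotone valuations \cite{AR}.
Maximin awareness for chores is studied in \cite{WLL}.
Instances with crossing partitions give impossibility results for the maximin share \cite{GHSSY,CCMS}.
Our grid follows that idea, but each agent must still find a good partition after \emph{any} unsatisfying bundle has been removed.

\paragraph{Organization.}
Section~\ref{sec:def} contains the definitions.
Section~\ref{sec:mma} proves the negative result.
Section~\ref{sec:alg} presents the algorithm and its variant for EFX.

\section{Preliminaries and Definitions}\label{sec:def}

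There is a set $N$ of $n$ agents and a set $M$ of $m$ goods.
Each agent $i$ has a monotone valuation $v_i:2^M\to\mathbb{R}_{\geq0}$ with $v_i(\emptyset)=0$.
We write $v_i(g)$, $S+g$ and $S-g$ for $v_i(\{g\})$, $S\cup\{g\}$ and $S\setminus\{g\}$.
A valuation $v$ is
\begin{enumerate}
\item \emph{subadditive} if $v(S\cup T)\leq v(S)+v(T)$ for all $S$ and $T$;
\item \emph{submodular} if $v(S+g)-v(S)\geq v(T+g)-v(T)$ whenever $S\subseteq T$ and $g\notin T$;
\item \emph{strictly increasing} if $v(S+g)>v(S)$ whenever $g\notin S$.
\end{enumerate}
Algorithms access the valuations by value queries, and running time counts queries, arithmetic operations and comparisons.

An \emph{allocation} $A=(A_i)_{i\in N}$ is a partition of all of $M$, and $A_{-i}=M\setminus A_i$.
A \emph{partial allocation} may leave goods out.
Let $\MMS_i(S,r)$ be the maximum of $\min_j v_i(S_j)$ over all partitions $(S_1,\dots,S_r)$ of $S$.

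\begin{definition}[MMA$k$]
Let $\alpha\in[0,1]$ and $k\geq1$.
An allocation $A$ is $\alpha$-MMA$k$ if for every agent $i$ there is a set $E\subseteq A_{-i}$ with $|E|\leq k$ such that
\[
v_i(A_i)\geq\alpha\cdot\MMS_i(A_{-i}\setminus E,\,n-1).
\]
We omit $\alpha$ when it equals $1$.
\end{definition}

The case $k=1$ is MMA1.
MMAX requires the inequality for every one-element set $E\subseteq A_{-i}$, so it implies MMA1.

\begin{definition}[EFX and EF2X]
An allocation $A$ is $\alpha$-EFX if $v_i(A_i)\geq\alpha\cdot v_i(A_j-g)$ for all $i,j\in N$ and all $g\in A_j$.
It is $\alpha$-EF2X if $v_i(A_i)\geq\alpha\cdot v_i(A_j\setminus\{g,h\})$ for all $i,j\in N$ and all distinct $g,h\in A_j$.
\end{definition}

\section{Non-Existence of Maximin-Aware Allocations}\label{sec:mma}

In this section, we show that the relaxations of maximin awareness cannot be guaranteed to four or more agents.

\paragraph{The instance.}
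Fix $n\geq4$ and $k\geq1$.
For a positive integer $\ell$, let $q=(n-1)\ell$ and $M=\{1,\dots,q\}^n$, so that $m=q^n$.
Choose $\ell$ so large that
\begin{equation}\label{eq:large}
\Bigl(1-\frac{\ell+1}{q}\Bigr)^{n-1}\geq\frac27
\qquad\text{and}\qquad m>28(2k+n).
\end{equation}
This is possible because, as $\ell$ grows, the first expression tends to $(1-\frac1{n-1})^{n-1}\geq\frac8{27}>\frac27$.
Define
\[
z=\Bigl\lfloor\frac{m-2k}{n}\Bigr\rfloor
\qquad\text{and}\qquad s=m-k-(n-1)z+1.
\]
Then $z\geq1$, and $s-z=m-nz-k+1\geq k+1$.

An \emph{$i$-layer} consists of all goods with a given $i$-th coordinate.
A set is \emph{$i$-compact} if it has exactly $z$ goods and meets at most $\ell+1$ of the $i$-layers.
A set \emph{satisfies} agent $i$ if it has at least $s$ goods or contains an $i$-compact set.
Every superset of a satisfying set is satisfying.

We first show that the agents cannot all be satisfied.

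\begin{lemma}\label{lem:unsat}
In every allocation, some agent's bundle does not satisfy her.
\end{lemma}
\begin{proof}
Suppose that all agents are satisfied.
Then every bundle has at least $z$ goods.
If two bundles had at least $s$ goods, the number of goods would be at least
\[
2s+(n-2)z=2m-2k+2-nz\geq m+2.
\]
Hence there are $n-1$ agents $i$ whose bundles contain $i$-compact sets $C_i$.
For each of them, choose $\ell+1$ of her layers that cover $C_i$.
These agents use different coordinates, so the number of goods outside all the chosen layers is $(q-\ell-1)^{n-1}q$.
By \eqref{eq:large}, this is at least $\frac27m$.
The sets $C_i$ are disjoint, and so $(n-1)z\leq\frac57m$.
On the other hand, \eqref{eq:large} also gives
\[
(n-1)z\geq\frac{n-1}{n}(m-2k-n)\geq\frac34m-2k-n>\frac57m,
\]
which is a contradiction.
\end{proof}

In contrast, each agent by herself can cut any large enough set into compact sets.

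\begin{lemma}\label{lem:cut}
For every agent $i$, every set of at least $(n-1)z$ goods contains $n-1$ disjoint $i$-compact sets.
\end{lemma}
\begin{proof}
We prove by induction on $j$ that a set $T$ of exactly $jz$ goods, contained in $j\ell$ of the $i$-layers, can be partitioned into $j$ sets that are $i$-compact.
The lemma follows with $j=n-1$, and the case $j=1$ is immediate.

Let $j\geq2$, and let $x_1\leq\dots\leq x_{j\ell}$ be the numbers of goods of $T$ in these layers.
For $1\leq r\leq(j-1)\ell+1$, put $W_r=x_r+\dots+x_{r+\ell-1}$.
By averaging, the first of these sums is at most $z$ and the last is at least $z$.
Take the largest $r$ with $W_r\leq z$, and let $C$ consist of all goods of $T$ in layers $r,\dots,r+\ell-1$.
If $W_r<z$, then $r$ is not the last index, and
\[
W_r+x_{r+\ell}\geq W_{r+1}>z.
\]
In that case, add to $C$ another $z-W_r$ goods of $T$ from layer $r+\ell$.
Now $C$ is $i$-compact, and $T\setminus C$ has $(j-1)z$ goods in the remaining $(j-1)\ell$ layers.
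The induction hypothesis applies to it.
\end{proof}

\begin{theorem}\label{thm:mma}
For every $n\geq4$ and $k\geq1$, there are
\begin{enumerate}
\item $n$ strictly increasing submodular valuations for which no allocation is MMA$k$;
\item $n$ subadditive valuations for which no allocation is $\alpha$-MMA$k$ for any $\alpha>\frac12$.
\end{enumerate}
In particular, MMA1 and MMAX allocations need not exist for four submodular agents.
\end{theorem}
\begin{proof}
Fix any allocation $A$ of the goods above.
By Lemma~\ref{lem:unsat}, some agent $i$ is not satisfied, so $|A_i|\leq s-1$.
For every set $E$ of at most $k$ goods,
\[
|A_{-i}\setminus E|\geq m-s+1-k=(n-1)z.
\]
By Lemma~\ref{lem:cut}, $A_{-i}\setminus E$ can be partitioned into $n-1$ sets that all satisfy $i$.
It remains to choose valuations that separate the satisfying sets from the others.

For the second statement, let $v_i(S)=2$ if $S$ satisfies $i$, and let $v_i(S)=1$ for every other nonempty set.
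This valuation is monotone and subadditive.
We have $v_i(A_i)\leq1$ and $\MMS_i(A_{-i}\setminus E,n-1)=2$, as required.

For the first statement, we use a standard concave transformation.
Let $w_i(S)=|S|+m$ if $S$ satisfies $i$, and $w_i(S)=|S|$ otherwise.
Put $v_i(S)=1-2^{-w_i(S)}$.
Adding a good raises $w_i$ by at least one, so $v_i$ is strictly increasing.
For the same reason, whenever $S\subsetneq T$ and $g\notin T$,
\[
v_i(S+g)-v_i(S)\geq2^{-w_i(S)-1}\geq2^{-w_i(T)}\geq v_i(T+g)-v_i(T).
\]
Thus $v_i$ is submodular.
Every satisfying set is worth strictly more than every other set, and hence $v_i(A_i)<\MMS_i(A_{-i}\setminus E,n-1)$.
\end{proof}

\paragraph{Remark.}
If satisfying sets have value $1$ and all other sets have value $0$, the same proof excludes every positive factor for general monotone valuations.

\section{Computing Allocations with Bounded Envy}\label{sec:alg}

In this section, all valuations are subadditive.
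We use the identity $1+1/\varphi=\varphi$.
We may assume that $m>n$, since otherwise giving each agent at most one good is EFX.

\subsection{Anchors and Safe Bundles}

We begin with a known property of maximum-product matchings \cite{AMN,FHLSY}, whose proof does not need additivity.

\begin{lemma}\label{lem:anchor}
In polynomial time, we can find distinct goods $(a_i)_{i\in N}$ with the following properties, where $R=M\setminus\{a_i:i\in N\}$ and $t_i=\max_{g\in R}v_i(g)$.
\begin{enumerate}
\item[(a)] $v_i(a_i)\geq t_i$ for every agent $i$.
\item[(b)] If $v_j(a_j)<\varphi t_j$, then $v_i(a_j)\leq\varphi v_i(a_i)$ for every agent $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a matching that maximizes the number of agents with positive value and, subject to this, the product of the positive values.
This is an assignment problem, which the Hungarian method solves.
Property (a) is immediate.

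Suppose that (b) fails for $i$ and $j$.
Then $v_j(a_j)\geq t_j>0$ and $i\neq j$.
Give $a_j$ to $i$, and give $j$ her favorite good in $R$.
If $v_i(a_i)=0$, the number of positive values increases.
Otherwise, the value of $i$ is multiplied by more than $\varphi$ and the value of $j$ by more than $1/\varphi$, so the product increases.
Both cases contradict the choice of the matching.
\end{proof}

We call the goods $a_i$ \emph{anchors}.
A \emph{pack} is a set of goods that contains exactly one anchor, and a \emph{subpack} of it is a subset that contains this anchor.
The set $R$ and the numbers $t_i$ never change.

Consider a partial allocation $A$, and write $u_i=v_i(A_i)$.
Agent $i$ is \emph{rich} if $u_i\geq\varphi t_i$, and \emph{poor} otherwise.
A rich agent $i$ \emph{wants} a set $S$ if $v_i(S)>u_i$.
A poor agent $i$ wants $S$ if $v_i(S)>\varphi u_i$.
A pack $S$ is \emph{safe for $i$} if
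\[
v_i(S-g)\leq\varphi u_i\qquad\text{for every }g\in S\cap R,
\]
and it is \emph{safe} if it is safe for all agents.
Safety passes to subpacks, and it is preserved when the values $u_i$ increase.

Starting from $A_i=\{a_i\}$, the algorithm never decreases any $u_i$, and it maintains the following invariant:
\begin{equation}\label{eq:inv}
\text{every $A_i$ is a safe pack, and every poor agent $i$ has $A_i=\{a_i\}$.}
\end{equation}
In particular, the set $P$ of unallocated goods is always contained in $R$.
By Lemma~\ref{lem:anchor}(a), a poor agent who receives a set that she wants becomes rich.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] If a rich agent $i$ does not want $S$, then $v_i(S+g)\leq\varphi u_i$ for every $g\in R$.
\item[(b)] If a pack is safe for all rich agents and is wanted by a poor agent, then it has a safe subpack that is wanted by a poor agent. Such a subpack can be found in polynomial time.
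\end{enumerate}
\end{lemma}
\begin{proof}
For (a), subadditivity gives $v_i(S+g)\leq u_i+t_i\leq(1+1/\varphi)u_i=\varphi u_i$.
For (b), delete goods of $R$ one at a time, as long as some poor agent still wants the result.
The final subpack is safe for the poor agents because no further deletion is possible.
It inherits safety for the rich agents.
\end{proof}

\subsection{Storing Spare Goods}

We now try to place the unallocated goods with the poor agents.
These placements are tentative: the values $u_i$, and therefore the words rich, poor, wants and safe, continue to refer to $A$.

\begin{lemma}\label{lem:load}
Suppose that $A$ satisfies \eqref{eq:inv}.
In polynomial time, we can find one of the following.
\begin{enumerate}
\item[(i)] A way to add all goods of $P$ to the poor agents' bundles so that all bundles are safe.
\item[(ii)] For each poor agent $c$, a safe pack $O_c\subseteq P+a_c$, an agent $f(c)$ who wants $O_c$, and, if $f(c)$ is rich, a \emph{spare} good $g_c\in P$.
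The packs $O_c$ are disjoint, and the spare goods are distinct and lie outside all these packs.
\end{enumerate}
\end{lemma}
\begin{proof}
We keep a set $U$ of unused goods, initially $P$, and treat the poor agents one at a time.
For a poor agent $c$, start with $S=\{a_c\}$.
While nobody wants $S$ and $U$ is nonempty, move a good from $U$ to $S$.
When this stops,
\begin{equation}\label{eq:whole}
v_i(S)\leq\varphi u_i\qquad\text{for every rich agent }i.
\end{equation}
This follows from Lemma~\ref{lem:anchor}(b) if no good was added, and from Lemma~\ref{lem:basic}(a) otherwise.

Next, while there is a good $h\in S\cap R$ such that somebody wants $S-h$, return $h$ to $U$.
This preserves \eqref{eq:whole}.
Afterwards nobody wants $S-h$ for any $h\in S\cap R$, so $S$ is safe.
If $U$ is now empty, let $S$ be the tentative bundle of $c$ and stop.
The untreated poor agents keep their anchors, and we have outcome (i).

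Otherwise somebody wants $S$.
Take any $g\in U$.
We claim that $S+g$ is safe for every rich agent.
Deleting $g$ leaves $S$, which is covered by \eqref{eq:whole}.
Deleting $h\in S\cap R$ leaves $(S-h)+g$, which is covered by Lemma~\ref{lem:basic}(a).
There are now two cases.
\begin{itemize}
\item If a poor agent wants $S+g$, apply Lemma~\ref{lem:basic}(b).
It gives a safe subpack $O_c$ that is wanted by a poor agent $f(c)$.
The tentative bundle of $c$ is $O_c$, and the other goods of $S+g$ are left in $U$.
\item If no poor agent wants $S+g$, then $S+g$ is safe for the poor agents as well, and it becomes the tentative bundle of $c$.
Remove $g$ from $U$, and put $O_c=S$ and $g_c=g$.
Let $f(c)$ be an agent who wants $S$; she is necessarily rich.
\end{itemize}
The tentative bundles are always safe and disjoint.
If all poor agents are treated without stopping, we have outcome (ii).
\end{proof}

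\subsection{Closing a Cycle}

The \emph{envy graph of the rich agents} has an edge from $i$ to $j$ whenever both are rich and $i$ wants $A_j$.
A \emph{source} is a rich agent with no incoming edge.
The next lemma shows that outcome (ii) supplies all the goods needed for a cycle of transfers.

\begin{lemma}\label{lem:cycle}
Suppose that $A$ satisfies \eqref{eq:inv}, that some agent is poor, and that the envy graph of the rich agents is acyclic.
Suppose also that $A_r+g$ is unsafe for every source $r$ and every $g\in P$.
Given outcome (ii) of Lemma~\ref{lem:load}, we can find in polynomial time a partial allocation that satisfies \eqref{eq:inv}, makes nobody worse off, and has fewer poor agents.
\end{lemma}
\begin{proof}
For each rich agent $j$ who is not a source, choose a rich agent $f(j)$ who wants $A_j$, and put $O_j=A_j$.
The envy graph is acyclic, so iterating $f$ from any rich agent leads to a source, which we call her \emph{root}.
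A source is her own root.

Call a source $r$ \emph{active} if there is a poor agent $c$ such that $f(c)$ is rich and has root $r$.
Choose one such $c$ for each active source $r$, and assign the spare good $g_c$ to $r$.
Each rich agent has only one root, so different sources receive different spare goods.

No rich agent wants $A_r$.
By Lemma~\ref{lem:basic}(a), the pack $A_r+g_c$ is therefore safe for all rich agents.
By assumption it is unsafe for some agent, who must be poor, and by monotonicity she wants it.
Lemma~\ref{lem:basic}(b) now gives a safe subpack $O_r\subseteq A_r+g_c$ that is wanted by a poor agent $f(r)$.

Let $W$ consist of the poor agents and of the rich agents whose roots are active.
Then $f$ maps $W$ into $W$.
For each $j\in W$, the pack $O_j$ is safe, is wanted by $f(j)$, and is contained in $A_j\cup P$.
These packs are pairwise disjoint.

Since $W$ is finite and nonempty, $f$ has a cycle $C$, possibly of length one.
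Iterating $f$ from a rich agent leads to a source and then to a poor agent, so $C$ contains a poor agent.
For each $j\in C$, replace the bundle of $f(j)$ by $O_j$.
This uses only goods from $P$ and from the bundles of agents in $C$, so the result is a partial allocation into safe packs.
Every agent in $C$ receives a set that she wants, so she is better off and is now rich.
All other agents keep their bundles.
\end{proof}

\subsection{The Algorithm and Its Guarantees}

\begin{algorithm}[H]
\caption{Envy-Cycle Elimination with Spare Goods}\label{alg:main}
\begin{enumerate}
\item Compute the anchors of Lemma~\ref{lem:anchor}, and set $A_i=\{a_i\}$ for all $i\in N$.
\item While $P\neq\emptyset$, do the following.
\begin{enumerate}
\item As long as the envy graph of the rich agents has a cycle, give each agent on the cycle the bundle of her successor.
\item If $A_r+g$ is safe for some source $r$ and some $g\in P$, add $g$ to $A_r$ and start the next iteration.
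\item Otherwise apply Lemma~\ref{lem:load}. In outcome (i), return the resulting allocation. In outcome (ii), update $A$ by Lemma~\ref{lem:cycle}.
\end{enumerate}
\item Return $A$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:alg}
For any number of agents with subadditive valuations, Algorithm~\ref{alg:main} runs in polynomial time.
It returns an allocation $B$ in which each bundle contains exactly one anchor, and
\[
v_i(B_i)\geq\frac1\varphi\cdot v_i(B_j-g)
\]
for all $i,j\in N$ and every good $g\in B_j$ other than its anchor.
In particular, $B$ is $1/\varphi$-EF2X.
\end{theorem}
\begin{proof}
The invariant \eqref{eq:inv} holds initially.
Steps 2(a) and 2(b) preserve it and do not decrease any $u_i$.
If all agents are rich, then a source exists after Step 2(a), and Step 2(b) succeeds by Lemma~\ref{lem:basic}(a).
Hence the hypotheses of Lemma~\ref{lem:cycle} hold whenever it is used, and Step 2(c) preserves the invariant too.

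A rich agent never becomes poor, so Lemma~\ref{lem:cycle} is used at most $n$ times.
Every other iteration allocates one more good or ends the algorithm.
There are thus $O(nm)$ iterations.
In Step 2(a), each rotation decreases the number of edges, because the bundles are unchanged and each agent on the cycle receives a bundle that she wanted.
So each iteration takes polynomial time.

The returned allocation consists of packs that are safe for the final values $u_i$, and $v_i(B_i)\geq u_i$ for all $i$.
This is the stated inequality.
Finally, of any two goods in a bundle, at least one is not its anchor, so monotonicity gives $1/\varphi$-EF2X.
\end{proof}

The exception is needed because an anchor may be too valuable for Lemma~\ref{lem:basic}(a), so the algorithm never releases one.
If no agent prefers any good to her own matched good, this difficulty disappears.
That happens, for example, when each agent values all single goods equally, whatever her values for larger sets.

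\begin{theorem}\label{thm:fav}
Suppose that the valuations are subadditive, and that there are distinct goods $(a_i)_{i\in N}$ with $v_i(a_i)=\max_{g\in M}v_i(g)$ for all $i$.
Then a $1/\varphi$-EFX allocation exists.
\end{theorem}
\begin{proof}
Start from $A_i=\{a_i\}$, but now put $R=M$ and $t_i=v_i(a_i)$, and let every set count as a pack and every subset as a subpack.
Safety then refers to the removal of any good.
Properties (a) and (b) of Lemma~\ref{lem:anchor} hold, and Lemma~\ref{lem:basic} has the same proof.

Add one rule before Step 2(c).
If somebody wants $P$, take an inclusion-minimal subset of $P$ that somebody wants, give it to such an agent in place of her bundle, and start the next iteration.
This subset is safe, and its recipient is better off and rich.
So the rule preserves \eqref{eq:inv}.

Whenever Lemma~\ref{lem:load} is applied, nobody wants any subset of $P$.
Every wanted subset of $P+a_c$ therefore contains $a_c$, and the deletions in that proof never take $a_c$ away from $c$.
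The proofs of Lemmas~\ref{lem:load} and~\ref{lem:cycle} thus apply unchanged.
Every update either strictly increases $\sum_i u_i$, or allocates one more good without decreasing this sum.
Hence the process ends, with an allocation in which all bundles are safe and each agent $i$ has value at least $u_i$.
This allocation is $1/\varphi$-EFX.
\end{proof}

\paragraph{Remark.}
Both theorems use subadditivity only through the inequality $v_i(S+g)\leq v_i(S)+v_i(g)$.
We do not claim a polynomial running time for Theorem~\ref{thm:fav}.

\section{Conclusion}

We have shown that maximin awareness, even up to any fixed number of goods, cannot be guaranteed to four submodular agents.
We have also extended the golden-ratio envy bound to subadditive valuations, apart from one good per bundle.
The main open question is whether this exception can be removed in general.
The existence of MMA1 and MMAX allocations for four or more additive agents also remains open, as does the existence of $\frac12$-MMA1 allocations for subadditive agents.

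\end{document}
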